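\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[unicode=true]{hyperref}
\hypersetup{colorlinks=true,urlcolor=black,citecolor=blue,linkcolor=blue}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title[Ranks of regular subgroups and abelian sections]{On the rank of regular subgroups in the holomorph\\ and abelian sections of finite $p$-groups}
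\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the $p$-ranks of a finite group and of any regular subgroup in its holomorph differ by a factor of at most four, once the prime $p$ is large in terms of the smaller rank. For large primes, we also answer Problem 14.76 in the Kourovka notebook, due to Pyber, and we bound the rank of a product of two $p$-groups linearly in the ranks of the factors. All three results come from an asymptotically sharp inequality for nilpotent Lie algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Given a finite group $N$, let $\Perm(N)$ be the group of permutations of its underlying set. A subgroup of $\Perm(N)$ is \emph{regular} when it acts freely and transitively. One such subgroup is the image of
\[ \rho:N\longrightarrow\Perm(N);\hspace{1em}\rho(\eta)=(x\mapsto x\eta^{-1}),\]
and its normalizer is the \emph{holomorph} $\Hol(N)=\rho(N)\rtimes\Aut(N)$. For a group $G$ with $|G|=|N|$, we follow \cite{TQ} in writing
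\[\E'(G,N)=\{\cG\leq\Hol(N):\cG\mbox{ is regular and }\cG\simeq G\}.\]
By \cite[Chapter 2]{Childs} and \cite{GV}, each of the following holds exactly when this set is non-empty:
\begin{enumerate}[1.]
\item a Galois extension with group $G$ admits a Hopf-Galois structure of type $N$;
\item some skew brace has multiplicative group $G$ and additive group $N$.
\end{enumerate}

C. Tsang and C. Qin asked in \cite[Question 1.1]{TQ} how the structures of $G$ and $N$ then constrain each other. Their subject was solvability. The conjecture of N. P. Byott that they studied has since been disproved by Di Matteo, Ferrara, and Trombetti; see the introduction of \cite{Damele}. Our subject is the rank. The \emph{rank} $\rk(\Gamma)$ of a finite group $\Gamma$ is the least $r$ such that all subgroups of $\Gamma$ can be generated by $r$ elements, and the \emph{$p$-rank} $\rk_p(\Gamma)$ is the rank of a Sylow $p$-subgroup.

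\begin{question}\label{Q1}
When $\E'(G,N)$ is non-empty, do $\rk_p(G)$ and $\rk_p(N)$ agree up to an absolute constant factor?
\end{question}

The closest earlier results concern abelian $N$.

\begin{prop}\label{known}
Let $N$ be a finite abelian $p$-group and suppose that $\E'(G,N)$ is non-empty.
\begin{enumerate}[(a)]
\item If $\rk(N)<p-1$, then $G$ and $N$ have equally many elements of each order.
\item If $G$ is abelian and $N$ has exponent $p$, then $\rk(N)\leq\frac{p}{p-1}\rk(G)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (a), see \cite[Theorem 1]{FCC} when $G$ is abelian and \cite[Theorem 2.5]{Bachiller} in general. By \cite{CDS}, part (b) is a form of Eggert's conjecture \cite{Eggert} on commutative nilpotent algebras, of which a proof was recently given in \cite{AM}.
\end{proof}

Part (a) does not settle Question~\ref{Q1} even for large $p$. If $N$ is elementary abelian, then it tells us that $G$ has exponent $p$, and one is left to decide how small the rank of a group of exponent $p$ and given order can be. In this way Question~\ref{Q1} meets two older problems of group theory.

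\begin{question}\label{Q2}
Is there an absolute constant $c$ with the following properties?
\begin{enumerate}[(a)]
\item If a finite $p$-group $P$ is the product of two subgroups $P_1$ and $P_2$, then $\rk(P)\leq c(\rk(P_1)+\rk(P_2))$.
\item Every finite $p$-group $P$ has an abelian section of order at least $|P|^{1/c}$.
\end{enumerate}
\end{question}

Part (a) was studied by B. Amberg and L. S. Kazarin, whose bounds come close to being linear; see \cite{AK1,AK2}. Part (b) is Problem 14.76 in the Kourovka notebook \cite{Kbook} and is due to L. Pyber; see \cite{Sabatini,ES} for recent work around it. Sections cannot be replaced by subgroups there, by \cite{Olshanskii}. The derived series of a group of order $p^n$ supplies an abelian section of order at least $p^{n/(1+\log_2n)}$, and to our knowledge the logarithm has not been removed before, either for large $p$ or for nilpotent Lie algebras in characteristic zero.

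\vspace{1.5mm}

We shall answer all of these questions in the affirmative for large primes. In Section~\ref{group sec} we define a non-decreasing function $p_0(r)$ for which the next three theorems hold. The first two are proved in Section~\ref{hol sec}.

\begin{thm}\label{main thm1}
Let $G$ and $N$ be finite groups with $\E'(G,N)$ non-empty, and let $r$ be the smaller of $\rk_p(G)$ and $\rk_p(N)$. If $p>p_0(r)$, then
\[ \tfrac14\rk_p(G)\leq\rk_p(N)\leq4\,\rk_p(G).\]
\end{thm}

\begin{thm}\label{main thm2}
Let a finite group $\Gamma$ be the product of subgroups $\Delta_1$ and $\Delta_2$ of $p$-rank at most $r$. If $p>p_0(r)$, then
\[ \rk_p(\Gamma)\leq4(\rk_p(\Delta_1)+\rk_p(\Delta_2)).\]
\end{thm}

Both depend on the third, which is proved in Section~\ref{group sec}. Here $P^p$ denotes the subgroup generated by the $p$th powers in $P$.

\begin{thm}\label{main thm3}
Let $P$ be a finite $p$-group of rank at most $r$, where $p>p_0(r)$.
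\begin{enumerate}[(a)]
\item We have $[P:P^p]\leq p^{4\rk(P)}$.
\item There are characteristic subgroups $K\leq H$ of $P$ such that $H/K$ is abelian of order at least $|P|^{1/6}$. If $P$ has exponent $p$, then $1/6$ may be replaced by $1/4$.
\end{enumerate}
In particular, for each $n$, these statements hold for all groups of order $p^n$ and all but finitely many primes $p$.
\end{thm}

Behind Theorem~\ref{main thm3} is a result about Lie algebras. Although we apply it over finite fields, its proof in Sections~\ref{ineq sec} and~\ref{weight sec} goes through Hermitian geometry.

\begin{thm}\label{main thm4}
There is a non-decreasing function $p_1(n)$ with the following property. Let $L$ be a nilpotent Lie algebra of dimension $n$ over a perfect field whose characteristic is zero or greater than $p_1(n)$.
\begin{enumerate}[(a)]
\item There are a basis $e_1,\dots,e_n$ of $L$ and real numbers $w_1,\dots,w_n$ such that $w_k\geq w_i+w_j$ whenever $e_k$ occurs in $[e_i,e_j]$, and
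\[ (w_1-1)^2+\cdots+(w_n-1)^2\leq n/3.\]
\item There are $\Aut(L)$-invariant subalgebras $K\subset H$ of $L$ with $[H,H]\subset K$ and $\dim H/K\geq n/4$.
\end{enumerate}
\end{thm}

\begin{remark}
The constant $1/3$ in Theorem~\ref{main thm4} (a) is best possible; see Remark~\ref{sharp}. The best constant in Theorem~\ref{main thm1} lies between $2$ and $4$. To see this, let $N$ be the additive group of strictly upper triangular $m\times m$ matrices over $\bF_p$, with $p$ odd. The maps $x\mapsto a+x+ax$ for $a\in N$ form a regular subgroup of $\Hol(N)$ isomorphic to the unitriangular group. Its rank is at most $m^2/4$ by \cite{Patterson}, whereas $\rk(N)=m(m-1)/2$.
\end{remark}

\begin{remark}
We pass from characteristic zero to characteristic $p$ by a compactness argument, and we give no estimate for $p_0$ or $p_1$. Questions~\ref{Q1} and~\ref{Q2} are not settled here when $p$ is fixed and the ranks tend to infinity.
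\end{remark}

\section{An inequality for nilpotent brackets}\label{ineq sec}

In this section, let $L$ be a complex nilpotent Lie algebra of dimension $n\geq1$, equipped with any Hermitian inner product $\langle\,,\rangle$, linear in the first variable. Write $\mu$ for the bracket. For an orthonormal basis $e_1,\dots,e_n$, put $T_i=[e_i,-]$ and
\[ A=\sum_iT_i^*T_i,\hspace{1em}C=\sum_iT_iT_i^*,\hspace{1em}M=C-2A.\]
These Hermitian operators do not depend on the orthonormal basis, and
\[ \tr(A)=\tr(C)=\|\mu\|^2,\mbox{ where }\|\mu\|^2=\sum_{i,j}\|[e_i,e_j]\|^2.\]
For a Hermitian operator $S$, write $\|S\|^2=\tr(S^2)$.

\vspace{1.5mm}

Up to normalization, the operator $M$ is the moment map of $\mu$. It is a basic tool in the work of J. Heber \cite{Heber} and J. Lauret \cite{Lauret} on Einstein solvmanifolds, as is the idea of measuring how far the adjoint of a derivation is from being a derivation. We shall do this for $T_i^*$, but only on basis vectors which lie at least as deep as $e_i$ in a central series.

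\begin{prop}\label{key}
We have $\tr(C^2)+4\,\tr(A^2)\geq8\,\tr(AC)$.
\end{prop}
\begin{proof}
Since $L$ is nilpotent, the orthonormal basis may be chosen so that $[e_i,e_j]$ lies in the span of the $e_k$ with $k>\max(i,j)$. Then
\begin{equation}\label{triangular}
T_i^*e_j=0\mbox{ unless }i<j.
\end{equation}
Define three functions of a quadruple $(i,j,k,l)$ of indices by
\begin{align*}
X&=\langle T_i^*[e_j,e_k],e_l\rangle=\langle[e_j,e_k],[e_i,e_l]\rangle,\\
Y&=\langle[T_i^*e_j,e_k],e_l\rangle=-\langle T_i^*e_j,T_k^*e_l\rangle,\\
Z&=\langle[e_j,T_i^*e_k],e_l\rangle=\langle T_i^*e_k,T_j^*e_l\rangle.
\end{align*}
Define a fourth function $\theta$ as follows. If $i=\min(i,j,k,l)$ and this minimum occurs exactly $m$ times in the quadruple, then $\theta=1/m$. Otherwise $\theta=0$. We shall prove the identity
\begin{equation}\label{identity}
\sum\theta\,|X-Y-Z|^2=\tfrac14\tr(C^2)+\tr(A^2)-2\,\tr(AC),
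\end{equation}
from which the claim is clear. Unlabelled sums run over all quadruples.

\vspace{1.5mm}

We first compute four sums without $\theta$. Since $Cv=\sum_{j,k}\langle v,[e_j,e_k]\rangle[e_j,e_k]$ for all $v\in L$, we have
\begin{equation}\label{squares}
\sum|X|^2=\tr(C^2),\hspace{1em}\mbox{while}\hspace{1em}\sum|Y|^2=\sum_{i,k}\tr(T_iT_k^*T_kT_i^*)=\tr(A^2).
\end{equation}
Put $J_{ijk}=[[e_i,e_j],e_k]$, so that $\sum_{i,j,k}\|J_{ijk}\|^2=\tr(AC)$. Take the squared norm of the Jacobi identity $J_{ijk}+J_{jki}+J_{kij}=0$ and sum over $i,j,k$. This gives
\[ \re\sum_{i,j,k}\langle J_{ijk},J_{jki}\rangle=-\tfrac12\tr(AC).\]
For any operators $F,F',T$ on $L$, the cyclic invariance of the trace yields
\[ \sum_j\langle Fe_j,F'T^*e_j\rangle=\sum_j\langle FTe_j,F'e_j\rangle.\]
Summing over $l$ and then applying this rule or its complex conjugate, we obtain
\begin{align*}
\sum X\overline{Y}&=\sum_{i,j,k}\langle[e_j,e_k],T_i[T_i^*e_j,e_k]\rangle\\
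&=\sum_{i,j,k}\langle[T_ie_j,e_k],T_i[e_j,e_k]\rangle=-\sum_{i,j,k}\langle J_{ijk},J_{jki}\rangle,\\
\sum Y\overline{Z}&=\sum_{i,j,k}\langle[T_i^*e_j,e_k],[e_j,T_i^*e_k]\rangle\\
&=\sum_{i,j,k}\langle[e_j,T_ie_k],[T_ie_j,e_k]\rangle=\sum_{i,j,k}\langle J_{kij},J_{ijk}\rangle.
\end{align*}
It follows that
\begin{equation}\label{cross}
\re\sum X\overline{Y}=\tfrac12\tr(AC)\hspace{1em}\mbox{and}\hspace{1em}\re\sum Y\overline{Z}=-\tfrac12\tr(AC).
\end{equation}

\vspace{1.5mm}

We now insert $\theta$. The function $|X|$ is unchanged by $j\leftrightarrow k$, by $i\leftrightarrow l$, and by $(i,l)\leftrightarrow(j,k)$. These moves generate a group which is transitive on the four positions, and the average of $\theta$ over this group is the constant $1/4$. Thus
\begin{equation}\label{sum1}
\sum\theta|X|^2=\tfrac14\tr(C^2).
\end{equation}
Next, the involution $\iota:(i,j,k,l)\mapsto(k,l,i,j)$ takes $X$ and $Y$ to their complex conjugates. If $Y\neq0$, then $i<j$ and $k<l$ by (\ref{triangular}). The minimum can then occur only in the first and third positions, and so $\theta+\theta\circ\iota=1$. From (\ref{squares}) and (\ref{cross}), we deduce that
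\begin{equation}\label{sum2}
\sum\theta|Y|^2=\tfrac12\tr(A^2)\hspace{1em}\mbox{and}\hspace{1em}\re\sum\theta X\overline{Y}=\tfrac14\tr(AC).
\end{equation}
The same equations hold with $Z$ in place of $Y$, because $j\leftrightarrow k$ fixes $\theta$ and takes $(X,Y)$ to $(-X,-Z)$. Finally, if $Y$ and $Z$ are both non-zero, then $i<j$ and $i<k<l$ by (\ref{triangular}), so $\theta=1$. Hence
\begin{equation}\label{sum3}
\re\sum\theta Y\overline{Z}=-\tfrac12\tr(AC).
\end{equation}
Expanding $|X-Y-Z|^2$ and using (\ref{sum1}), (\ref{sum2}), (\ref{sum3}), we arrive at (\ref{identity}).
\end{proof}

\begin{prop}\label{pinch}
We have $\|M\|^2\geq3\|\mu\|^4/n$.
\end{prop}
\begin{proof}
By Proposition~\ref{key}, we have
\[ 3\|C-2A\|^2-\|C+2A\|^2=2\left(\tr(C^2)+4\,\tr(A^2)-8\,\tr(AC)\right)\geq0.\]
Also $\|C+2A\|^2\geq(\tr(C+2A))^2/n=9\|\mu\|^4/n$ by the Cauchy-Schwarz inequality.
\end{proof}

\begin{remark}\label{Ricci}
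For a left-invariant metric on a real nilpotent Lie group of dimension $n$, the Ricci operator is $M/4$; see \cite{Lauret}. On complexifying, Proposition~\ref{pinch} becomes
\[ \mathrm{scal}^2\leq\tfrac{n}{3}\,\|\mathrm{Ric}\|^2.\]
Einstein metrics satisfy $\mathrm{scal}^2=n\|\mathrm{Ric}\|^2$, so non-flat metrics of this kind are uniformly far from being Einstein. The ratio $\mathrm{scal}^2/\|\mathrm{Ric}\|^2$ is studied in \cite{LW}.
\end{remark}

\section{Weights on nilpotent Lie algebras}\label{weight sec}

Let $L$ be a Lie algebra of dimension $n\geq1$ over any field. The \emph{support} of a basis $e_1,\dots,e_n$ is the set $\Sigma$ of triples $(i,j,k)$ for which the coefficient $c_{ij}^k$ of $e_k$ in $[e_i,e_j]$ is non-zero. Define
\[ \mathcal{W}(\Sigma)=\{w\in\bR^n:w_k\geq w_i+w_j\mbox{ for all }(i,j,k)\in\Sigma\},\]
which is a closed convex set containing $0$. A \emph{weighting} of $L$ is a basis together with a point $w$ of $\mathcal{W}(\Sigma)$, and its \emph{defect} is $\sum_i(w_i-1)^2$. It gives rise to a filtration
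\begin{equation}\label{filtration}
L_s=\mathrm{span}\{e_i:w_i\geq s\},\mbox{ with }[L_s,L_t]\subset L_{s+t}\mbox{ for all }s,t\in\bR.
\end{equation}
The filtration determines the weights with their multiplicities, and hence the defect.

\vspace{1.5mm}

Our first step turns Proposition~\ref{pinch} into a weighting. It is an instance of the duality between moment maps and destabilizing one-parameter subgroups in \cite{Ness}, and we include a direct argument.

\begin{prop}\label{complex}
Every complex nilpotent Lie algebra of dimension $n$ has a weighting of defect at most $n/3$.
\end{prop}
\begin{proof}
Regard the algebra as a bracket $\mu$ on $\bC^n$ with the standard inner product. If $\mu=0$, take all weights to be $1$. Assume that $\mu\neq0$ and put $\beta=\sqrt{3/n}$. The group $\GL_n(\bC)$ acts on nilpotent brackets by
\[ (g\cdot\mu)(x,y)=g\mu(g^{-1}x,g^{-1}y),\]
and unitary matrices preserve the norm. If $S$ is Hermitian, with eigenvalues $s_1,\dots,s_n$, then in an orthonormal eigenbasis we have
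\begin{equation}\label{norm}
\|e^{tS}\cdot\mu\|^2=\sum_{i,j,k}e^{2t(s_k-s_i-s_j)}|c_{ij}^k|^2.
\end{equation}
The derivative of $\log\|e^{tS}\cdot\mu\|$ at $t=0$ is therefore $\tr(SM)/\|\mu\|^2$. For $S=-M/\|M\|$, this is at most $-\beta$ by Proposition~\ref{pinch}. The same applies to each bracket $g\cdot\mu$ with its own operator $M$.

\vspace{1.5mm}

Let $\ell(g)$ be the Euclidean norm of the vector of logarithms of the singular values of $g$. The sets $\{g:\ell(g)\leq R\}$ are compact, and $\ell(gh)\leq\ell(g)+\ell(h)$ by Horn's majorization for the singular values of a product; see \cite[Section III.4]{Bhatia}. For $0<b<\beta$, consider the continuous function
\[ \Phi_b(g)=\log\|g\cdot\mu\|+b\,\ell(g).\]
By the above, for each $g$ there is a Hermitian $S$ of norm one such that
\[ \Phi_b(e^{tS}g)\leq\Phi_b(g)-(\beta-b)t+o(t)\mbox{ as }t\rightarrow0^+.\]
Thus $\Phi_b$ has no minimum, and so $\ell$ is unbounded on $\{g:\Phi_b(g)\leq\Phi_b(1)\}$.

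\vspace{1.5mm}

Let $b_m$ increase to $\beta$. Using polar decomposition, we obtain Hermitian matrices $S_m$ of norm one and numbers $t_m\rightarrow\infty$ with
\[ \|e^{t_mS_m}\cdot\mu\|\leq e^{-b_mt_m}\|\mu\|.\]
After passing to a subsequence, we may assume that chosen orthonormal eigenbases of the $S_m$ converge to a basis $e_1,\dots,e_n$, and that the corresponding eigenvalues converge to $s_1,\dots,s_n$. Note that $\sum_is_i^2=1$. If $(i,j,k)$ is in the support of the limit basis, then the coefficient $c_{ij}^k$ in the $m$th basis is bounded away from zero for large $m$. Keeping only this term in (\ref{norm}), taking logarithms, and dividing by $2t_m$, we find that
\[ s_k-s_i-s_j\leq-\beta.\]
The numbers $w_i=1-s_i/\beta$ then form a weighting of defect $1/\beta^2=n/3$.
\end{proof}

To descend from an algebraic closure, we use the convexity argument of G. R. Kempf \cite{Kempf}.

\begin{lem}\label{unique}
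Over any field, the algebra $L$ has a weighting of least defect, and all such weightings give the same filtration. This filtration is preserved by every semilinear automorphism of $L$.
\end{lem}
\begin{proof}
Only finitely many supports $\Sigma$ are possible, and the defect attains a minimum on each $\mathcal{W}(\Sigma)$. This proves existence. For any two chains of subspaces of $L$, there is a basis such that each member of either chain is spanned by a subset of it. Hence, any two filtrations of least defect arise from one basis, with weights $w$ and $w'$ say. Both $w$ and $w'$ lie in $\mathcal{W}(\Sigma)$ for this basis, by (\ref{filtration}). If $w\neq w'$, then $(w+w')/2$ has smaller defect, which is impossible. The last claim follows because semilinear automorphisms carry weightings to weightings of the same defect.
\end{proof}

The next lemma says that weights of small defect cannot be spread over many scales.

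\begin{lem}\label{window}
Let $w_1,\dots,w_n\in\bR$ satisfy $\sum_i(w_i-1)^2\leq n/3$. Then, for some $s>0$, we have $s\leq w_i<2s$ for at least $n/4$ indices $i$.
\end{lem}
\begin{proof}
Order the numbers so that $w_1\geq\cdots\geq w_m$ are the positive ones. Since $2w-w^2\leq0$ for $w\leq0$, the hypothesis gives
\begin{equation}\label{energy}
\sum_{i=1}^m(2w_i-w_i^2)\geq2n/3.
\end{equation}
Let $d$ be the largest number of indices $i$ with $w_i$ in a common interval $[s,2s)$, so that $1\leq d\leq m$. Then $w_i\geq2w_{i+d}$ whenever $i+d\leq m$. Sorting the indices by their residues modulo $d$, we split $w_1,\dots,w_m$ into $d$ sequences, each of the form $v_1,\dots,v_k$ with $v_j\geq2v_{j+1}$.

\vspace{1.5mm}

For one such sequence, put $V_1=\sum_jv_j$ and $V_2=\sum_jv_j^2$. Both $2^{-j}$ and $2^jv_j$ are non-increasing in $j$. Chebyshev's sum inequality with masses $2^{-j}$, followed by the Cauchy-Schwarz inequality, gives
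\[ V_1\sum_{j=1}^k4^{-j}\leq\sum_{j=1}^k2^{-j}\cdot\sum_{j=1}^k2^{-j}v_j\leq\sum_{j=1}^k2^{-j}\cdot\Big(V_2\sum_{j=1}^k4^{-j}\Big)^{1/2}.\]
Consequently
\[ 2V_1-V_2\leq\frac{V_1^2}{V_2}\leq\frac{3(2^k-1)}{2^k+1}\leq\frac{k+4}{3}.\]
For the last step, the left side equals $1,\frac95,\frac73,\frac{45}{17}$ when $k=1,2,3,4$, and it is always less than $3$. Adding over the $d$ sequences and using (\ref{energy}), we get $2n/3\leq(n+4d)/3$. Thus $d\geq n/4$.
\end{proof}

\subsection{Proof of Theorem~\ref{main thm4}}

The case $n=0$ is trivial, so fix $n\geq1$. Call a subset $\Sigma$ of $\{1,\dots,n\}^3$ \emph{good} if $\mathcal{W}(\Sigma)$ contains a point of defect at most $n/3$. The good sets form a finite list which does not depend on any field. The statement
\[\mbox{``every nilpotent Lie algebra of dimension $n$ has a basis with good support''}\]
is therefore a first-order sentence in the language of fields: one quantifies over structure constants and change of basis matrices, and nilpotency means that all brackets of length $n+1$ vanish. This sentence is true in $\bC$ by Proposition~\ref{complex}. By the Lefschetz principle \cite[Corollary 2.2.10]{Marker}, there exists $p_1(n)$ such that it is true in every algebraically closed field of characteristic zero or greater than $p_1(n)$. We may take $p_1$ to be non-decreasing.

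\vspace{1.5mm}

Now, let $L$ be as in the theorem, with ground field $F$. The filtration of least defect on $L\otimes_F\overline{F}$ has defect at most $n/3$. By Lemma~\ref{unique}, it is preserved by $\Aut(L)$ and by $\mathrm{Gal}(\overline{F}/F)$. Since $F$ is perfect, its terms come from subspaces $L_s$ of $L$, and a basis of $L$ adapted to these subspaces proves (a). For (b), choose $s>0$ as in Lemma~\ref{window}, and take $H=L_s$ and $K=L_{2s}$. They have the required properties by (\ref{filtration}).\qed

\begin{remark}\label{sharp}
Let $L$ consist of the strictly upper triangular complex $m\times m$ matrices, where $m\geq3$, so $n=m(m-1)/2$. The filtration of least defect is invariant under conjugation by diagonal matrices, and so it is given by weights $1+u_{ij}$ on the matrix units. For $i<j<k$, we have $u_{ik}-u_{ij}-u_{jk}\geq1$. Adding these inequalities, we obtain
\[ \sum_{i<j}(2(j-i)-m)u_{ij}\geq\binom m3,\hspace{1em}\mbox{while}\hspace{1em}\sum_{i<j}(2(j-i)-m)^2=m\binom m3.\]
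By the Cauchy-Schwarz inequality, the defect is at least $\frac1m\binom m3=(1-\frac2m)\frac n3$. Hence $1/3$ cannot be lowered in Theorem~\ref{main thm4} (a). In view of the proof of Proposition~\ref{complex}, the constant in Proposition~\ref{pinch} is best possible as well.
\end{remark}

\section{Proof of Theorem~\ref{main thm3}}\label{group sec}

For an integer $r\geq0$, put $R=r(r+1)/2$ and define
\[ p_0(r)=\max\{2,\,8r,\,R,\,p_1(R)\}.\]
For a finite $p$-group $P$, define $\omega(P)$ by $[P:P^p]=p^{\omega(P)}$, and consider the sets
\[ \Omega_k(P)=\{x\in P:x^{p^k}=1\}\hspace{1em}\mbox{and}\hspace{1em}\mho_k(P)=\{x^{p^k}:x\in P\}.\]
We shall need P. Hall's regular $p$-groups, which we call \emph{Hall-regular} to keep them apart from regular permutation groups.

\begin{lem}\label{Hall}
A finite $p$-group $P$ with $\omega(P)<p$ is Hall-regular. Subgroups and quotients of Hall-regular groups are Hall-regular. If $P$ is Hall-regular, then:
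\begin{enumerate}[(a)]
\item $\Omega_k(P)$ and $\mho_k(P)$ are subgroups, and $|\Omega_k(P)|\cdot|\mho_k(P)|=|P|$;
\item the indices $[\Omega_k(P):\Omega_{k-1}(P)]$ are non-increasing in $k\geq1$;
\item $[x^{p^k},y^{p^l}]=1$ whenever $[x,y]^{p^{k+l}}=1$;
\item $|\Omega_1(P)|=p^{\omega(P)}$ and $\rk(P)\leq\omega(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
Everything before (d) is in \cite[Section III.10]{Huppert}. The equality in (d) is a case of (a). For any subgroup $H$ of $P$, it gives $[H:H^p]=|\Omega_1(H)|\leq p^{\omega(P)}$, so $H$ can be generated by $\omega(P)$ elements.
\end{proof}

Let $P$ have rank at most $r$, where $p>p_0(r)$. Put $Q=P/P^p$ and $n=\omega(P)$. A maximal abelian normal subgroup $B$ of $Q$ is elementary abelian of order $p^a$ for some $a\leq r$, and it is its own centralizer. Thus $Q/B$ embeds in a Sylow $p$-subgroup of $\GL_a(p)$, and
\[ n\leq a+a(a-1)/2\leq R<p.\]
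In particular, the class of $Q$ is less than $p$. The Lazard correspondence \cite[Chapter 10]{Khukhro} turns $Q$ into a nilpotent Lie algebra of dimension $n$ over $\bF_p$. It matches subgroups with subalgebras and abelian sections with abelian sections, and the two structures have the same automorphisms. Since $p>p_1(n)$, Theorem~\ref{main thm4} (b) yields characteristic subgroups $P^p\leq K\leq H$ of $P$ such that
\begin{equation}\label{section}
H/K\mbox{ is elementary abelian and }[H:K]^4\geq p^{\omega(P)}.
\end{equation}
As $[H:K]\leq p^{\rk(P)}$, this proves (a). It also proves (b) when $P$ has exponent $p$.

\vspace{1.5mm}

In general, we now have $\omega(P)\leq4r<p$, so $P$ is Hall-regular. Write $\Omega_k=\Omega_k(P)$ and $q_k=[\Omega_k:\Omega_{k-1}]$. Consider the characteristic subgroup
\[ D=\prod_{k\geq1}\mho_k(\Omega_{2k}).\]
If $x\in\Omega_{2k}$ and $y\in\Omega_{2l}$ with $k\leq l$, then $[x,y]\in\Omega_{2k}$ has order dividing $p^{k+l}$. Hence $D$ is abelian by Lemma~\ref{Hall} (c).

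\vspace{1.5mm}

To bound $|D|$ from below, fix $k\geq1$ and put $U=\Omega_{2k}/\Omega_{k-1}$. Then $\Omega_k(U)=\Omega_{2k-1}/\Omega_{k-1}$, and so $|\mho_k(U)|=q_{2k}$ by Lemma~\ref{Hall} (a). Since $\mho_k(U)$ is the image of $\mho_k(\Omega_{2k})$, which lies in $D\cap\Omega_k$, we have
\[ [D\cap\Omega_k:D\cap\Omega_{k-1}]\geq q_{2k}.\]
Together with Lemma~\ref{Hall} (b), (d) and (\ref{section}), this gives
\[ |P|=q_1\prod_{k\geq1}q_{2k}q_{2k+1}\leq p^{\omega(P)}|D|^2\leq[H:K]^4|D|^2.\]
One of the abelian sections $H/K$ and $D$ thus has order at least $|P|^{1/6}$, which proves (b).\qed

\section{Factorizations and regular subgroups}\label{hol sec}

Unlike the rank, the invariant $\omega$ is easy to bound in a product. In this section we compare the values of $\omega$ first, and then return to ranks by means of Theorem~\ref{main thm3} (a).

\begin{lem}\label{product}
If a finite $p$-group $P$ is the product of subgroups $P_1$ and $P_2$, then $\omega(P)\leq\omega(P_1)+\omega(P_2)$.
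\end{lem}
\begin{proof}
The group $P/P^p$ is the product of a quotient of $P_1/P_1^p$ and a quotient of $P_2/P_2^p$.
\end{proof}

The following is a version of Proposition~\ref{known} (a) in which $N$ need not be abelian. Its proof uses the factorization from \cite[Section 2]{TQ}, which goes back to N. P. Byott.

\begin{prop}\label{omega}
Let $p$ be odd, and let $G$ and $N$ be finite $p$-groups with $\E'(G,N)$ non-empty. If $\omega(G)<p/2$ or $\omega(N)<p/2$, then $\omega(G)=\omega(N)$.
\end{prop}
\begin{proof}
Let $\cG\in\E'(G,N)$. It suffices to show that $\omega(G)<p/2$ implies $\omega(N)\leq\omega(G)$, and that $\omega(N)<p/2$ implies $\omega(G)\leq\omega(N)$.

\vspace{1.5mm}

Suppose that $\omega(G)<p/2$. Let $\Lambda$ be the image of $\cG$ in $\Aut(N)$, and put $\Gamma=\rho(N)\rtimes\Lambda$. Then $\Gamma=\cG\Lambda$, because $\cG$ is transitive and $\Lambda$ is the stabilizer of $1_N$ in $\Gamma$. Since $\Lambda$ is a quotient of $G$, Lemma~\ref{product} gives
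\[ \omega(\Gamma)\leq\omega(G)+\omega(\Lambda)\leq2\omega(G)<p,\]
and so $\Gamma$ is Hall-regular. The group $\Omega_1(\Gamma)$ contains $\Omega_1(\rho(N))$ and $\Omega_1(\Lambda)$, which intersect trivially. By Lemma~\ref{Hall} (d), we get $\omega(N)+\omega(\Lambda)\leq\omega(\Gamma)$, whence $\omega(N)\leq\omega(G)$.

\vspace{1.5mm}

Suppose next that $\omega(N)<p/2$, so that $\omega(N)+1<p$. Let $\sigma=\rho(\eta)\varphi\in\cG$ satisfy $\sigma^p=1$, where $\eta\in N$ and $\varphi\in\Aut(N)$. Then $\varphi^p=1$, and $\rho(N)\rtimes\langle\varphi\rangle$ is Hall-regular by Lemmas~\ref{Hall} and~\ref{product}. It follows that $\rho(\eta)=\sigma\varphi^{-1}$ has order dividing $p$. Since $\sigma$ is determined by $\sigma(1_N)=\eta^{-1}$, we see that
\begin{equation}\label{count}
|\Omega_1(G)|\leq|\Omega_1(N)|=p^{\omega(N)}.
\end{equation}
We now show by induction on $|H|$ that $\omega(H)\leq\omega(N)$ for all subgroups $H$ of $G$. This is clear for $H=1$. Otherwise, let $H_0$ be a maximal subgroup of $H$. Then $\omega(H)\leq\omega(H_0)+1\leq\omega(N)+1<p$. Hence $H$ is Hall-regular, and the claim follows from Lemma~\ref{Hall} (d) and (\ref{count}).
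\end{proof}

To reduce to $p$-groups, we use the Sylow theorem for skew braces, which is due to P. J. Truman \cite{Truman}. We give a proof in our notation.

\begin{lem}\label{Sylow}
If $\E'(G,N)$ is non-empty, then so is $\E'(G_p,N_p)$, where $G_p$ and $N_p$ are Sylow $p$-subgroups of $G$ and $N$.
\end{lem}
\begin{proof}
Let $\cG\in\E'(G,N)$ and let $\mathcal{P}$ be a Sylow $p$-subgroup of $\cG$. The group $\Hol(N)$ permutes the set of all left cosets of all Sylow $p$-subgroups of $N$. This set has size prime to $p$, so $\mathcal{P}$ stabilizes one of the cosets. After conjugating $\mathcal{P}$ in the transitive group $\cG$, we may assume that this coset contains $1_N$, and so is itself a Sylow subgroup $Q$. The action of $\mathcal{P}$ on $Q$ is free, and hence regular because $|\mathcal{P}|=|Q|$. If $\rho(\eta)\varphi\in\mathcal{P}$, then evaluating at $1_N$ shows that $\eta\in Q$, and then $\varphi(Q)=Q$. Thus $\mathcal{P}$ restricts to a regular subgroup of $\Hol(Q)$.
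\end{proof}

\subsection{Proof of Theorem~\ref{main thm1}}

By Lemma~\ref{Sylow}, we may assume that $G$ and $N$ are $p$-groups. One of them has rank $r$, and by Theorem~\ref{main thm3} (a) its value of $\omega$ is at most $4r<p/2$. Proposition~\ref{omega} then gives $\omega(G)=\omega(N)\leq4r$. By Lemma~\ref{Hall}, both groups are Hall-regular and have rank at most $4r$.\qed

\subsection{Proof of Theorem~\ref{main thm2}}

By \cite[Satz VI.4.6]{Huppert}, there are Sylow $p$-subgroups $P_1$ of $\Delta_1$ and $P_2$ of $\Delta_2$ such that $P=P_1P_2$ is a Sylow $p$-subgroup of $\Gamma$. From Lemma~\ref{product} and Theorem~\ref{main thm3} (a), we obtain
\[ \omega(P)\leq\omega(P_1)+\omega(P_2)\leq4(\rk(P_1)+\rk(P_2))\leq8r<p.\]
Lemma~\ref{Hall} now shows that $\rk(P)\leq\omega(P)$, and the theorem follows.\qed

\end{document}
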